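\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Cubic Lower Bound for the\\ Monotonic Simplification of the Unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct grid diagrams of the unknot, of size $O(n)$, for which every monotonic simplification uses at least a constant times $n^3$ exchange moves. The number of grid moves remains at least cubic when stabilizations are allowed, provided the size grows by at most a constant factor. The same diagrams need at least a constant times $n^4$ Reidemeister moves.
\end{abstract}

\section{Introduction}\label{intro}

A \emph{grid diagram} is a knot diagram made of alternating horizontal and vertical edges, no two collinear, in which the vertical edge is the upper one at every crossing. Its \emph{size} is the number of vertical edges. Only the left to right order of the vertical edges and the bottom to top order of the horizontal edges matter. Two vertical edges \emph{interleave} if the heights of their four endpoints are distinct and alternate between the two edges. Interleaving of horizontal edges is defined in the same way.

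Grid diagrams are changed by the following \emph{grid moves}. A \emph{cyclic permutation} carries an outermost edge to the opposite side of the diagram. An \emph{exchange} swaps two consecutive parallel edges that do not interleave. A \emph{stabilization} slightly shortens or lengthens the two edges at a corner and reconnects them through two new short edges, and its inverse is a \emph{destabilization}. Any two grid diagrams of a knot are related by these moves \cite{Cromwell,Dynnikov}. Dynnikov \cite{Dynnikov}, building on work of Birman and Menasco \cite{BM}, proved that every grid diagram of the unknot can be reduced to the square with no stabilizations. Such a reduction is called a \emph{monotonic simplification}.

Dynnikov's theorem raises the question of how long a simplification has to be. Henrich and Kauffman \cite{HK} used the theorem to bound the number of Reidemeister moves needed for unknotting. Lackenby \cite{Lac15} showed that polynomially many grid moves suffice, and deduced that an unknot diagram with $X$ crossings can be untangled by $(236X)^{11}$ Reidemeister moves. He has since obtained a polynomial bound for each link type \cite{Lac26}. In the other direction, a grid move changes the number of interleaved pairs of edges by a bounded amount, which can give a quadratic lower bound but no more. For Reidemeister moves, Hass and Nowik \cite{HN10} proved a quadratic lower bound. We know of no published lower bound for the unknot, for either kind of move, that is superquadratic in the size of the grid.

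In this paper we show that quadratically many moves do not suffice. We give grid diagrams $G_n$ of the unknot, of size $O(n)$, such that every monotonic simplification of $G_n$ has at least $cn^3$ exchanges, for a constant $c>0$. If stabilizations are allowed and the size stays below $S\le cn^{4/3}$, at least $cn^6/S^3$ grid moves are needed. Untangling $G_n$ by Reidemeister moves, with no restriction on the intermediate diagrams, takes at least $cn^4$ moves. The last two statements have counterparts for every knot type. See Theorem~\ref{main}.

The knot drawn by $G_n$ is the boundary of a large parallelogram wrapped around a thickened torus. To show that it is slow to untangle we use the diagram invariant of \cite{HN08}, which records the linking number obtained by smoothing each crossing. That invariant is too sensitive to cyclic permutations to give a cubic bound directly, and we correct this with a weighted average. We then express its leading term on $G_n$ as an integral determined by a $4\times4$ linking matrix.

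The diagram $G_n$ has on the order of $n^2$ crossings, so our results do not give a bound on Reidemeister moves that is superquadratic in the number of crossings. We discuss this and other limits of the method in Section~\ref{limits}.

\section{The invariant}\label{inv}

Let $a$ be a crossing of an oriented knot diagram $D$, with sign $\sgn(a)$. The two points of the knot lying over $a$ cut it into two arcs. Let $\ell(a)$ be half the sum of the signs of the other crossings at which one of these arcs meets the other. This is the linking number of the link obtained by smoothing $a$.

Call a function $f:\R\to\R$ \emph{admissible} if $f(0)=0$ and $|f(s)-f(t)|\le|s-t|$ for all $s,t$. For admissible $f$ put
$$\Phi_f(D)=\sum_a \sgn(a)\,f(\ell(a)).$$
If $D$ has $X$ crossings then $|\ell(a)|\le X/2$, and so
\begin{equation}\label{trivial}
|\Phi_f(D)|\le X^2/2 .
\end{equation}

We use the following facts from \cite[Section 2]{HN08}. A Reidemeister move of type I adds or removes a crossing with $\ell=0$. A move of type II adds or removes two crossings of opposite sign whose values of $\ell$ differ by at most $1$. A move of type III changes $\ell$ by $1$ at a single crossing. All other signs and values of $\ell$ are unchanged. This gives:

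\begin{proposition}[Hass and Nowik]\label{HN}
A Reidemeister move changes $\Phi_f$ by at most $1$.
\end{proposition}

For the rest of this section $f$ is any admissible function, and all implied constants are absolute. Estimates like the next one appear in \cite{HK,Lac15}.

\begin{lemma}\label{cost}
On a grid diagram of size $g$, an exchange, a stabilization or a destabilization changes $\Phi_f$ by $O(g)$, and a cyclic permutation changes it by $O(g^2)$.
\end{lemma}

\begin{proof}
We count Reidemeister moves. A stabilization is a planar isotopy or a move of type I.

Consider an exchange of vertical edges $e,e'$. If their ranges of heights do not overlap, it is a planar isotopy. If the range of $e$ lies in the interior of the range of $e'$, slide $e$ beneath $e'$. This takes one move of type III for each horizontal edge crossing both, and at most two moves of type II. If the ranges overlap and have a common endpoint, then $e$ and $e'$ form a thin finger passing over fewer than $g$ horizontal edges. The finger can be withdrawn and pushed out again, reversed, in $O(g)$ moves.

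Consider a cyclic permutation of the leftmost vertical edge. This edge has no crossings, so together with its two neighbors on the knot it forms an arc that passes under everything it meets. The move replaces this arc by another such arc, and the two together bound a rectangle. Sweep one arc to the other across the rectangle, beneath the rest of the diagram. The sweep passes at most $g^2$ crossings and $2g$ corners, each at the cost of a bounded number of moves.

Moves on horizontal edges are treated in the same way, with over and under interchanged.
\end{proof}

Let $G$ be a grid diagram of size $g$. For a vertical edge $v$ and a horizontal edge $h$, let $G_{v,h}$ be the diagram obtained from $G$ by cyclic permutations so that $v$ is rightmost and $h$ is topmost. By Lemma~\ref{cost},
\begin{equation}\label{osc}
\Phi_f(G_{v,h})=\Phi_f(G)+O(g^3).
\end{equation}
We will average these values, with weights that barely notice a stabilization.

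Let the \emph{weight} $\omega(e)$ of an edge $e$ be the number of edges that interleave with it. Weights are unchanged by cyclic permutations. Let $W_V$ and $W_H$ be the total weights of the vertical and of the horizontal edges, and put $W(G)=\min(W_V,W_H)$. We first show that there is plenty of weight as long as $\Phi_f$ is large.

\begin{lemma}\label{weight}
$|\Phi_f(G)|\le W(G)^2+O(g^3)$.
\end{lemma}

\begin{proof}
Draw $G$ in the $xy$-plane with its horizontal edges on the lines $y=1,\dots,g$. Lift the edge on $y=j$ to height $z=j^2$, and lift each vertical edge to the straight segment between its lifted endpoints. By convexity the vertical edges pass over the horizontal ones. So $G$ is the projection of a polygon $P$ with $2g$ edges.

Project $P$ along the $x$-axis. The horizontal edges collapse to points of a parabola, and the vertical edges become chords, which cross exactly when the edges interleave. A generic direction near the $x$-axis therefore gives a diagram $D$ with at most $W_V/2+g$ crossings, allowing one extra crossing near each collapsed edge. By (\ref{trivial}), $|\Phi_f(D)|\le W_V^2+g^2$.

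Perturb $P$ into general position and turn the direction of projection from that of $G$ to that of $D$ along a generic great circle. The diagram changes only when three edges become concurrent, when a vertex passes across an edge, or when two consecutive edges fold onto each other. Each event is given by a nontrivial polynomial equation of bounded degree in the direction, so it occurs a bounded number of times for each choice of the edges involved. There are thus $O(g^3)$ events of the first two kinds, each costing at most one Reidemeister move, and $O(g)$ folds, each costing $O(g)$ moves. Hence $\Phi_f(G)=\Phi_f(D)+O(g^3)$.

For $W_H$, lift the $i$-th vertical edge to height $-i^2$ instead, and project along the $y$-axis.
\end{proof}

When $W(G)>0$ we define
$$\Psi_f(G)=\sum_{v,h}\frac{\omega(v)}{W_V}\,\frac{\omega(h)}{W_H}\;\Phi_f(G_{v,h}).$$
This is invariant under cyclic permutations, and by (\ref{osc}) it differs from $\Phi_f(G)$ by $O(g^3)$.

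\begin{proposition}\label{lip}
Let $G'$ be obtained from a grid diagram $G$ of size $g$ by an exchange or a stabilization, and suppose that $W=\min(W(G),W(G'))>0$. Then
$$|\Psi_f(G')-\Psi_f(G)|=O(g^3/W).$$
\end{proposition}

\begin{proof}
The two short edges created by a stabilization have weight $0$ and can be ignored. The other edges of $G'$ correspond to the edges of $G$. Call the two exchanged edges, or the two edges at the stabilized corner, \emph{active}.

An exchange of $e$ and $e'$ can change whether two edges interleave only if one of them ends on $e$ and the other on $e'$. This concerns at most four pairs. A stabilization moves one endpoint of each active edge slightly, and this affects at most two pairs. So the weights change by at most $8$ in total. Let $p$ and $p'$ be the probability distributions on pairs $(v,h)$ used to define $\Psi_f(G)$ and $\Psi_f(G')$. Then $\sum|p-p'|=O(1/W)$. By (\ref{osc}) the numbers $\Phi_f(G'_{v,h})$ lie in an interval of length $O(g^3)$, and therefore
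$$\Psi_f(G')-\Psi_f(G)=\sum_{v,h}p(v,h)\bigl(\Phi_f(G'_{v,h})-\Phi_f(G_{v,h})\bigr)+O(g^3/W).$$

If neither $v$ nor $h$ is active, then $G_{v,h}$ and $G'_{v,h}$ differ by a single exchange or stabilization, and the difference in the sum is $O(g)$. Otherwise a bounded number of cyclic permutations of each diagram reduces to that case, and the difference is $O(g^2)$. Every weight is at most $g$, so pairs of the second kind have total probability at most $2g/W$. The sum is thus $O(g+g^3/W)$, which is $O(g^3/W)$ since $W\le g^2$.
\end{proof}

By the \emph{length} of a sequence of grid moves we mean the number of its moves that are not cyclic permutations.

\begin{thm}\label{general}
There is an absolute constant $c_0>0$ with the following property. Suppose a sequence of grid moves takes $G$ to $H$ through diagrams of size at most $S$. Let $f$ be admissible and put $M=|\Phi_f(G)|$. If $|\Phi_f(H)|\le M/2$ and $S^3\le c_0M$, then the sequence has length at least $c_0M^{3/2}/S^3$.
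\end{thm}

\begin{proof}
Stop the sequence at the first diagram $G^*$ with $|\Phi_f(G^*)|\le M/2$. One move changes $\Phi_f$ by $O(S^2)$. So if $c_0$ is small, every diagram up to and including $G^*$ has $|\Phi_f|\ge M/3$, and by Lemma~\ref{weight} it has $W\ge\sqrt M/2$. By Proposition~\ref{lip}, each of these moves changes $\Psi_f$ by $O(S^3/\sqrt M)$, and cyclic permutations do not change it. On the other hand,
$$|\Psi_f(G)-\Psi_f(G^*)|\ge M/2-O(S^3)\ge M/4 .$$
Dividing gives the result.
\end{proof}

\section{Coiled knots}\label{coils}

To apply Theorem~\ref{general} we need diagrams of size $O(n)$ on which some $\Phi_f$ has order $n^4$. We now describe a class of diagrams for which the term of order $n^4$ is easy to compute.

Let $K$ be an oriented knot and let $A_1,\dots,A_r$ be disjoint embedded annuli, all piecewise smooth. Suppose that $K$ meets each $A_i$ in a single arc joining its two boundary circles, and that it meets the annuli in the order listed. Let $C_i$ be an oriented core of $A_i$ crossing this arc once. The \emph{coiled knot} $K(n)$ is obtained by replacing each arc $K\cap A_i$ with an embedded arc in $A_i$ that has the same endpoints and winds $n$ more times in the direction of $C_i$.

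Let $\Lambda$ be the linking matrix of the annuli. Thus $\Lambda_{ij}$ is the linking number of $C_i$ and $C_j$ for $i\ne j$, and $\Lambda_{ii}$ is the linking number of $C_i$ with a parallel copy in $A_i$. For $s,t\in[0,r]$ let $x=x(s,t)$ be the vector whose $i$-th entry is the length of the part of $[i-1,i]$ lying between $s$ and $t$. Writing $\one=(1,\dots,1)$, define
$$\lambda(s,t)=x^{T}\Lambda\,(\one-x),\qquad
J(f)=\sum_{i,j=1}^r\Lambda_{ij}\int_{i-1}^{i}\int_{j-1}^{j}f(\lambda(s,t))\,dt\,ds .$$
If $f$ is admissible, so is $f_n(t)=n^2f(t/n^2)$.

\begin{proposition}\label{asym}
The knots $K(n)$ have grid diagrams $G_n$ of size $O(n)$ such that for every admissible $f$,
$$\Phi_{f_n}(G_n)=J(f)\,n^4+O(n^3).$$
The implied constants depend only on $K$ and the annuli.
\end{proposition}

\begin{proof}
We first fix a picture that does not depend on $n$. By an ambient isotopy, shrink each $A_i$ to a thin ribbon along $C_i$, give the graph $K\cup C_1\cup\dots\cup C_r$ a generic projection, and lay the ribbons flat. The last step is possible because annuli are orientable and a full twist in a ribbon can be traded for a curl. The signs of the crossings between $C_i$ and $C_j$ now add up to $2\Lambda_{ij}$ for $i\neq j$, and the signs of the self-crossings of $C_i$ add up to $\Lambda_{ii}$. By a planar isotopy, turn each crossing so that its upper strand is vertical, and make the whole picture consist of horizontal and vertical segments.

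Divide each ribbon into $n$ parallel lanes. Replace the short arc of $K$ across the ribbon by an arc that makes one lap along each lane, stepping to the next lane after each lap. This arc is embedded in the ribbon and has $O(n)$ edges. After a small perturbation removing collinear edges, we have a grid diagram $G_n$ of $K(n)$ of size $O(n)$.

Number the laps from $1$ to $rn$ in their order along the knot. A crossing between $C_i$ and $C_j$ in the fixed picture, where $i=j$ is allowed, becomes an array of $n^2$ crossings of the same sign. The array has one crossing for each pair consisting of a lap in $A_i$ and a lap in $A_j$. Outside these arrays $G_n$ has only $O(n)$ crossings.

Let $a$ be a crossing in an array, between laps $p$ and $q$, and let $x=x(p/n,q/n)$. One of the two arcs determined by $a$ contains $nx_i+O(1)$ complete laps of $A_i$, the other contains $n(1-x_i)+O(1)$, and at most two laps are split between them. So an array coming from $C_i$ and $C_j$ contains
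$$n^2\bigl(x_i(1-x_j)+x_j(1-x_i)\bigr)+O(n)$$
crossings between the two arcs. Summing with signs over the arrays and dividing by $2$ gives
$$\ell(a)=n^2\lambda(p/n,q/n)+O(n),$$
and hence $f_n(\ell(a))=n^2f(\lambda(p/n,q/n))+O(n)$.

The function $f\circ\lambda$ is Lipschitz, so its Riemann sums with mesh $1/n$ have error $O(1/n)$. An array of sign $\epsilon$ coming from $C_i$ and $C_j$ therefore contributes
$$\epsilon\,n^4\int_{i-1}^{i}\int_{j-1}^{j}f(\lambda(s,t))\,dt\,ds+O(n^3)$$
to $\Phi_{f_n}(G_n)$. Since $\lambda(s,t)=\lambda(t,s)$, the arrays together contribute $J(f)n^4+O(n^3)$. Each of the remaining $O(n)$ crossings contributes $O(n^2)$.
\end{proof}

\section{Application to the unknot}\label{app}

We need annuli for which every $K(n)$ is unknotted although $J$ does not vanish.

Let $T=\R^2/\Z^2$, with coordinates $(\alpha,\beta)$. Embed $T\times[0,3]$ in $\R^3\subset S^3$ as a collar of an unknotted torus, and call the last coordinate the \emph{level}. Choose the embedding so that the class $(0,1)$ bounds a disc in the solid torus below level $0$ and the class $(1,0)$ bounds a disc in the solid torus above level $3$. With suitable orientations, a closed curve of class $(a,b)$ and a closed curve of class $(a',b')$ at a higher level then have linking number $ab'$.

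Define an arc in $T$ by
$$\sigma_n(s)=(s/2,0)+ns\,(1,1),\qquad 0\le s\le 1 .$$
It runs from $(0,0)$ to $(1/2,0)$ in the annulus $B=\{0\le\alpha-\beta\le1/2\}$, and it is embedded because $\alpha-\beta=s/2$ along it. Let $\chi(z)$ equal $0$ on $[0,1]$, $z-1$ on $[1,2]$ and $1$ on $[2,3]$. Define
$$F_n:[0,1]\times[0,3]\to T\times[0,3],\qquad
F_n(s,z)=\bigl(\sigma_n(s)+n\chi(z)\,(0,1),\;z\bigr).$$
Each level of $F_n$ is a translate of $\sigma_n$. So $F_n$ is an embedding, and its boundary curve is unknotted.

Let $K$ be the boundary curve of $F_0$, oriented in the direction of increasing $s$ at level $0$. Then the boundary curve of $F_n$ is the coiled knot $K(n)$ for the following four disjoint annuli:
$$
\begin{array}{ll}
A_1=B\times\{0\}, & C_1 \text{ of class } (1,1),\\
A_2=\{\alpha=1/2\}\times[1,2],\qquad & C_2 \text{ of class } (0,1),\\
A_3=B\times\{3\}, & C_3 \text{ of class } (-1,-1),\\
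A_4=\{\alpha=0\}\times[1,2], & C_4 \text{ of class } (0,-1).
\end{array}
$$
The rule for linking numbers gives
$$\Lambda=\begin{pmatrix}1&1&-1&-1\\ 1&0&0&0\\ -1&0&1&0\\ -1&0&0&0\end{pmatrix},$$
and so
\begin{equation}\label{lam}
\lambda=(x_2-x_4)(1-2x_1)-(x_1-x_3)^2 .
\end{equation}
In particular $|\lambda|\le2$.

\begin{lemma}\label{integral}
For these annuli there is an admissible $f$ with $J(f)=-1/36$.
\end{lemma}

\begin{proof}
Five unordered pairs $\{i,j\}$ have $\Lambda_{ij}\ne0$. Parametrize each of the corresponding squares by $(u,v)\in[0,1]^2$, and write $w=1-2u$ and $d=u-v$. Replacing $x$ by $\one-x$ does not change $\lambda$, and we do this for the pair $\{1,4\}$. From (\ref{lam}) we get:
$$
\begin{array}{c|c|c|c}
\{i,j\} & \text{coefficient in } J & x & \lambda\\ \hline
\{1,1\} & 1 & (|d|,0,0,0) & -d^2\\
\{3,3\} & 1 & (0,0,|d|,0) & -d^2\\
\{1,3\} & -2 & (u,1,v,0) & w-d^2\\
\{1,2\} & 2 & (u,v,0,0) & vw-u^2\\
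\{1,4\} & -2 & (u,0,0,v) & -vw-u^2
\end{array}
$$
Therefore
\begin{equation}\label{J}
J(f)=2\int_0^1\!\!\int_0^1\Bigl(f(-d^2)-f(w-d^2)+f(vw-u^2)-f(-vw-u^2)\Bigr)\,du\,dv .
\end{equation}

We evaluate this for $f(t)=t^3$. The first two terms add up to $-w^3+3w^2d^2-3wd^4$. The symmetry $(u,v)\mapsto(1-u,1-v)$ reverses $w$ and preserves $d^2$, so only $3w^2d^2$ contributes. Since $\int_0^1d^2\,dv=\frac1{12}+\frac{w^2}4$, its integral is
$$3\Bigl(\frac1{12}\cdot\frac13+\frac14\cdot\frac15\Bigr)=\frac7{30}.$$
The last two terms add up to $2v^3w^3+6vwu^4$, whose integral is
$$3\int_0^1(1-2u)u^4\,du=-\frac25 .$$
So $J(t^3)=2\bigl(\frac7{30}-\frac25\bigr)=-\frac13$.

Now let $f(t)=t^3/12$ on $[-2,2]$, extended continuously by constants. This function is admissible, and $J(f)=-1/36$ because $|\lambda|\le2$.
\end{proof}

\begin{thm}\label{main}
Let $H$ be a grid diagram of a knot. There are constants $c,\kappa>0$ and grid diagrams $G_n$ of the same knot, of size at most $\kappa n$, such that the following hold for all large $n$.
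\begin{enumerate}
\item Every sequence of Reidemeister moves from $G_n$ to $H$ has at least $cn^4$ moves.
\item If $S\le cn^{4/3}$, every sequence of grid moves from $G_n$ to $H$ through diagrams of size at most $S$ has length at least $cn^6/S^3$.
\item If $H$ is the square, every monotonic simplification of $G_n$ has at least $cn^3$ exchanges.
\end{enumerate}
\end{thm}

\begin{proof}
Tie the knot represented by $H$ into the curve $K$ above, inside a small ball disjoint from the annuli. Then every $K(n)$ has the knot type of $H$, and $\Lambda$ is unchanged. Take $G_n$ from Proposition~\ref{asym} and $f$ from Lemma~\ref{integral}. Then
$$|\Phi_{f_n}(G_n)|=n^4/36+O(n^3),$$
while $\Phi_{f_n}(H)$ is bounded independently of $n$ by (\ref{trivial}).

Statement 1 now follows from Proposition~\ref{HN}, and statement 2 from Theorem~\ref{general}. A monotonic simplification passes through diagrams of size at most $\kappa n$, so by statement 2 its length is at least $c\kappa^{-3}n^3$. At most $\kappa n$ of its moves are destabilizations. This gives statement 3, after decreasing $c$.
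\end{proof}

Some authors let a destabilization contract any edge whose ends lie on consecutive parallel edges. An edge of this kind interleaves with nothing, so in size $g$ the move is a composition of at most $g$ exchanges and one destabilization in our sense. This adds $O(n^2)$ exchanges to a monotonic simplification, and so statement 3 holds with that convention too.

\section{Relation to the cowrithe and the crossing number}\label{limits}

The nonlinearity of $f$ is needed. For $f(t)=t$ the invariant $\Phi_f$ is the cowrithe of \cite{Hayashi}. The integrand in (\ref{J}) is then $(2v-1)w$, whose integral is $0$. So the cowrithe of $G_n$ is $O(n^3)$. For $f(t)=t^2$ the integrand is $-w^2+2wd^2-4vwu^2$, whose integral is $-\frac13+0+\frac13=0$. The cube is the first power that detects the term of order $n^4$.

A grid diagram of size $g$ has fewer than $g^2$ crossings, so $|\Phi_f|<g^4/2$ by (\ref{trivial}). Our examples attain this order of growth. Hence no other choice of diagrams or of $f$ can improve the exponents obtained from Proposition~\ref{HN} and Theorem~\ref{general}.

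The polynomial bound of \cite{Lac15} is proved by converting a diagram with $X$ crossings to a grid diagram of size $O(X)$ and then counting moves in terms of that size. Statement 1 of Theorem~\ref{main} shows that a bound on Reidemeister moves valid for all unknot grid diagrams of size $g$ has degree at least four in $g$. By the construction in Lemma~\ref{weight}, the same is true of a bound for projections of unknotted polygons in terms of their number of edges.

Two questions are not answered here. Measured by crossings, statement 1 is a quadratic bound, as in \cite{HN10}, and we do not know whether a superquadratic one holds. We also do not know whether $G_n$ needs cubically many grid moves when the intermediate diagrams may be arbitrarily large.

\end{document}
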